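\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Morphisms to quadrics]
{Morphisms from projective spaces to quadrics and rigidity of morphisms between hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(Q^m\) be a smooth complex quadric of dimension \(m\).
We prove that a non-constant morphism \(\PP^n\to Q^m\) exists if and only if \(m\geq\lfloor 3n/2\rfloor\).
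The same method determines all morphisms from a hypersurface of dimension \(n\geq 3\) to a smooth non-linear hypersurface of dimension at most \(3(n-1)/2\).
As consequences, we find the exact range in which morphisms between quadrics are linear, and we show that the preimage of a smooth non-linear hypersurface under any surjective endomorphism of \(\PP^N\), \(N\geq 4\), is reduced and irreducible.
\end{abstract}

\subjclass[2020]{14J70, 14M17, 14N05, 13D02.}
\keywords{quadric, hypersurface, finite morphism, conormal variety, Koszul complex}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are complex, and \(Q^m\subseteq\PP^{m+1}\) denotes a smooth quadric of dimension \(m\).
It is an old problem to decide which rational homogeneous spaces receive a non-constant morphism from a given projective space.
It goes back at least to Tango's work on Grassmannians \cite{Tan76}, and it is tied to the construction of vector bundles of small rank.
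For quadrics the problem is particularly concrete: how many forms of the same degree, without common zeros, are needed for their squares to add up to zero?

\begin{question}\label{ques-quadric}
For which positive integers \(n\) and \(m\) is there a non-constant morphism \(\PP^n\to Q^m\)?
\end{question}

Such a morphism is finite, so \(m\geq n\). The following facts are known.
\begin{enumerate}
\item If \(m\geq 2n\), then \(Q^m\) contains a linear subspace of dimension \(n\).
\item If \(m=n\geq 2\), there is no such morphism, by Lazarsfeld's theorem on smooth images of projective spaces (\cite[Theorem 4.1]{Laz84}).
\item There is a non-constant morphism \(\PP^3\to Q^4\) (\cite[\S 3]{Tan76}).
\item The spaces of maps from \(\PP^1\), and of quadratic maps from \(\PP^2\), to a quadric are studied in \cite{Kol16}.
\end{enumerate}

As far as we know, \(m\geq n+1\) (for \(n\geq 2\)) has been the only lower bound valid for morphisms of arbitrary degree.
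It leaves undecided even the existence of a morphism \(\PP^4\to Q^5\).
Our first main result answers Question \ref{ques-quadric} completely, and its lower bound applies to every smooth non-linear hypersurface.

\begin{theorem}\label{thm-main}
Let \(Y\subseteq\PP^{m+1}\) be a smooth hypersurface of degree at least \(2\).
If there is a non-constant morphism \(\PP^n\to Y\), then
\[
m\geq\lfloor 3n/2\rfloor .
\]
Conversely, if \(n\geq 1\) and \(m\geq\lfloor 3n/2\rfloor\), then there is a non-constant morphism \(\PP^n\to Q^m\).
\end{theorem}

Question \ref{ques-quadric} is closely related to the classification of morphisms between hypersurfaces.
Let \(X\subseteq\PP^{n+1}\) and \(Y\subseteq\PP^{m+1}\) be hypersurfaces.
We call a morphism \(f\colon X\to Y\) \textit{standard} if it is the restriction of a morphism \(g\colon\PP^{n+1}\to\PP^{m+1}\) such that \(g^{-1}(Y)=X\) as schemes.
In this case \(\deg X=k\deg Y\), where \(g^*\OO(1)\cong\OO(k)\).
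The following question was investigated by Sheppard \cite{She03}.

\begin{question}\label{ques-standard}
Let \(X,Y\subseteq\PP^{n+1}\) be integral hypersurfaces with \(n\geq 3\), where \(Y\) is smooth of degree at least \(2\).
Is every non-constant morphism \(X\to Y\) standard?
\end{question}

When \(X=Y\), the answer is positive by Paranjape--Srinivas \cite{PS89} and Beauville \cite{Bea01}.
Sheppard gave a positive answer when \(Y\) is of general type (\cite[Theorem 2]{She03}), and in further cases where \(\deg Y\geq 3\) and \(\deg X\) is not much larger than \(\deg Y\).
His method rests on the Hurwitz-type inequality of \cite{ARV99} and does not reach quadrics.
For \(Y=Q^n\) and \(X\) smooth, the degree of the morphism was bounded by Schuhmann \cite{Sch96} for \(n=3\) and by Amerik \cite{Ame06} for all \(n\geq 3\); Schuhmann also showed that smooth cubic threefolds do not map onto \(Q^3\).
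Our second main result settles Question \ref{ques-standard}, and it allows the target to have much larger dimension than the source.

\begin{theorem}\label{thm-standard}
Let \(X\subseteq\PP^{n+1}\) be an integral, possibly singular, hypersurface with \(n\geq 3\).
Let \(Y\subseteq\PP^{m+1}\) be a smooth hypersurface of degree at least \(2\).
Suppose that \(2m\leq 3n-3\), which holds for instance if \(m=n\).
Then every non-constant morphism \(X\to Y\) is standard; in particular, if there is one, then \(\deg Y\) divides \(\deg X\).
\end{theorem}

The range \(2m\leq 3n-3\) cannot be enlarged for any \(n\geq 3\) (see Example \ref{exa-nonstandard}).
Both main theorems are deduced from the following statement on polynomial maps to a cotangent space which annihilate the Liouville form.
Throughout, the zero polynomial may be regarded as homogeneous of any prescribed degree.

\begin{theorem}\label{thm-isotropic}
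Let \(c,t\geq 1\), and let \(F_1,\dots,F_{c+t},\Phi_1,\dots,\Phi_{c+t}\in\CC[x_1,\dots,x_c]\) be homogeneous polynomials of positive degrees.
Put
\[
\omega\coloneqq\sum_{a=1}^{c+t}\frac{1}{\deg\Phi_a}\,d\Phi_a\wedge dF_a .
\]
Suppose that the following conditions hold.
\begin{enumerate}
\item[\textup{(a)}] \(\sum_{a=1}^{c+t}\Phi_a\,dF_a=0\).
\item[\textup{(b)}] The origin is the only common zero of \(F_1,\dots,F_c\), and it is also the only common zero of \(\Phi_1,\dots,\Phi_{c+t}\).
\item[\textup{(c)}] \(\omega\wedge\omega=0\), and for all \(c<a_1<\dots<a_{t-1}\leq c+t\), the coefficients of the form \(\omega\wedge d\Phi_{a_1}\wedge\dots\wedge d\Phi_{a_{t-1}}\) lie in the ideal \((F_1,\dots,F_c)\).
\end{enumerate}
Then \(c\leq 2t\).
\end{theorem}

Let us comment on the hypotheses and on the proof.
\begin{remark}\label{rmk-isotropic}
\begin{enumerate}
\item If all the \(\Phi_a\) have the same degree, then differentiating (a) gives \(\omega=0\), and (c) is automatic.
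This case suffices for Theorem \ref{thm-main}.
There, the pair \((F,\Phi)\) is the lift of the morphism to the conormal variety of \(Y\), and (a) expresses that this variety is Legendrian.
\item The proof plays the Koszul complexes of \(F\) and of \(\Phi\) against each other.
The Jacobian determinant of \(F_1,\dots,F_c\) is non-zero modulo \((F_1,\dots,F_c)\).
Since the Koszul complex of \(\Phi\) is exact in degrees above \(t\), we can transport this non-zero class to an element of the \((2c-t)\)-th exterior power of a free module of rank \(c+t\).
This forces \(2c-t\leq c+t\), whatever the degrees of the polynomials are.
\item Some restriction on the characteristic is necessary; see Example \ref{exa-char-two}.
We do not claim that the bound in Theorem \ref{thm-main} is attained when \(\deg Y\geq 3\).
\end{enumerate}
\end{remark}

We now turn to applications.
Paranjape and Srinivas proved that a non-constant morphism \(Q^n\to Q^n\) with \(n\geq 3\) is an isomorphism (\cite[Proposition 8]{PS89}).
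We determine exactly how far this rigidity persists when the dimension of the target grows.

\begin{proposition}\label{prop-quadrics}
Let \(n\geq 3\).
Every non-constant morphism \(Q^n\to Q^m\) is a linear embedding if and only if \(2m\leq 3n-3\).
\end{proposition}

Next, Bertini's theorem describes the preimage of a \textit{general} hypersurface under a finite morphism.
For morphisms between projective spaces of comparable dimensions, smoothness of a non-linear hypersurface already guarantees an integral preimage.

\begin{theorem}\label{thm-bertini}
Let \(g\colon\PP^N\to\PP^M\) be a non-constant morphism with \(2M\leq 3N-4\); for instance, let \(g\) be a surjective endomorphism of \(\PP^N\) with \(N\geq 4\).
Then for every smooth hypersurface \(Y\subseteq\PP^M\) of degree at least \(2\), the scheme \(g^{-1}(Y)\) is a reduced and irreducible hypersurface.
\end{theorem}

Finally, we identify the hypersurfaces which map to a quadric.
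This extends Schuhmann's result on cubic threefolds to all odd degrees and all dimensions \(n\geq 3\).

\begin{proposition}\label{prop-squares}
Let \(X\subseteq\PP^{n+1}\) be an integral hypersurface, where \(n\geq 3\), and let \(2m\leq 3n-3\).
There is a non-constant morphism \(X\to Q^m\) if and only if the equation of \(X\) is the sum of the squares of \(m+2\) forms of the same degree without common zeros in \(\PP^{n+1}\).
In particular, there is none if \(\deg X\) is odd.
\end{proposition}

\section{Proofs of Theorems \ref{thm-main}, \ref{thm-standard} and \ref{thm-isotropic}}\label{s:proofs}
This section begins with two classical facts from commutative algebra, which are the only external inputs to Theorem \ref{thm-isotropic}.
Let \(S\coloneqq\CC[x_1,\dots,x_c]\).
\begin{enumerate}
\item[(K)] Let \(\Phi_1,\dots,\Phi_{c+t}\in S\) have the origin as their only common zero.
Then they generate an ideal of grade \(c\), and so the Koszul homology \(H_q(\Phi_1,\dots,\Phi_{c+t};S)\) vanishes for \(q>t\) (see \cite[Theorem 1.6.17]{BH93}).
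\item[(J)] Let \(F_1,\dots,F_c\in S\) be homogeneous and have the origin as their only common zero.
Then they form a regular sequence, and \(\det(\partial F_a/\partial x_i)\) generates the socle of \(S/(F_1,\dots,F_c)\); in particular, it is non-zero in this ring (see \cite{SS75}).
\end{enumerate}

The following notation is in force until the end of the proof of Theorem \ref{thm-isotropic}.

\begin{notation}\label{notation}
Let \(F_a\), \(\Phi_a\) and \(\omega\) satisfy the assumptions of Theorem \ref{thm-isotropic}.
\begin{enumerate}
\item Let \(\cA\) be the exterior algebra over \(S\) on the generators
\[
dx_1,\dots,dx_c,\ \xi_1,\dots,\xi_{c+t};
\]
any two of them anticommute.
We omit the sign \(\wedge\) for products in \(\cA\), and we view polynomial differential forms as elements of \(\cA\).
Let \(\cA^{p,q}\) be the summand of degree \(p\) in the \(dx_i\) and of degree \(q\) in the \(\xi_a\).
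Thus \(\cA^{p,q}=0\) if \(p>c\) or \(q>c+t\).

\item Let \(\iota\) and \(\delta\) be the odd \(S\)-linear derivations of \(\cA\) defined by
\[
\iota(dx_i)=x_i,\quad \iota(\xi_a)=0,\qquad \delta(dx_i)=0,\quad\delta(\xi_a)=\Phi_a .
\]
They satisfy \(\iota^2=\delta^2=\iota\delta+\delta\iota=0\).
Put \(D\coloneqq\delta-\iota\).
For each \(p\), the complex \((\cA^{p,\bullet},\delta)\) is, up to sign, a direct sum of copies of the Koszul complex of the \(\Phi_a\).
By (K), it is exact at \(\cA^{p,q}\) for every \(q>t\).

\item Put
\[
\zeta\coloneqq\sum_a dF_a\,\xi_a\in\cA^{1,1},\qquad
\varepsilon\coloneqq\iota\zeta=\sum_a(\deg F_a)F_a\,\xi_a\in\cA^{0,1},
\]
where the last equality is Euler's formula.
The element \(\zeta\) is central, and \(\varepsilon^2=0=\iota\varepsilon\).
Condition (a) says that \(\delta\zeta=0\).
Hence \(\delta\varepsilon=-\iota\delta\zeta=0\) and \(D\zeta=-\varepsilon\).

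\item Put \(\theta_a\coloneqq d\Phi_a/\deg\Phi_a\), so that \(\iota\theta_a=\Phi_a\) and \(\omega=\sum_a\theta_a\,dF_a\).
Let \(\sigma\) be the automorphism of the \(S\)-algebra \(\cA\) given by
\[
\sigma(dx_i)=dx_i,\qquad\sigma(\xi_a)=\xi_a-\theta_a .
\]

\item For \(u\in\cA\), let \(\lambda(u)\in S/(F_1,\dots,F_c)\) be the class of the coefficient of the monomial \(dx_1\cdots dx_c\,\xi_1\cdots\xi_c\) in \(u\).
Put \(\Lambda\coloneqq\lambda\circ\sigma\).
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem-functional}
The map \(\Lambda\) has the following properties.
\begin{enumerate}
\item \(\Lambda(\zeta^c)\neq 0\).
\item \(\Lambda(Du)=0\) for every \(u\in\cA\).
\item \(\Lambda(\varepsilon u)=\Lambda(\omega\,Du)\) and \(\Lambda(\omega\varepsilon u)=0\) for every \(u\in\cA\).
\item \(\Lambda(\omega u)=0\) for every \(u\in\cA^{p,q}\) with \(q\geq c+t-1\).
\end{enumerate}
\end{lemma}

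\begin{proof}
The maps \(\sigma\circ D\) and \(-\iota\circ\sigma\) are odd \(S\)-linear derivations along \(\sigma\).
Both send \(dx_i\) to \(-x_i\) and \(\xi_a\) to \(\Phi_a\), so they are equal.
Moreover \(\sigma\zeta=\zeta-\sum_a dF_a\,\theta_a=\zeta+\omega\), and therefore \(\sigma\varepsilon=-\sigma D\zeta=\iota(\zeta+\omega)\).
In summary,
\begin{equation}\label{eq-sigma}
\sigma\circ D=-\iota\circ\sigma,\qquad\sigma\zeta=\zeta+\omega,\qquad\sigma\varepsilon=\varepsilon+\iota\omega .
\end{equation}

(1) The component of \((\zeta+\omega)^c\) in \(\cA^{c,c}\) is \(\zeta^c\).
So \(\Lambda(\zeta^c)=\lambda(\zeta^c)\) is the class of \(\pm c!\det(\partial F_a/\partial x_i)_{1\leq a,i\leq c}\), which is non-zero by (J).

(2) Every element in the image of \(\iota\) has degree less than \(c\) in the \(dx_i\).
Hence \(\lambda\circ\iota=0\), and the claim follows from \eqref{eq-sigma}.

(3) For any \(v\in\cA\) and any \(a\), we have \(\lambda(F_a\xi_av)=0\).
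Indeed, if \(a\leq c\), then \(F_a\) vanishes in the target of \(\lambda\); if \(a>c\), then \(\xi_a\) does not occur in the monomial defining \(\lambda\).
So \(\lambda(\varepsilon v)=0\).
As \(\sigma\) fixes \(\iota\omega\), we get from \eqref{eq-sigma} that
\begin{equation}\label{eq-epsilon}
\Lambda(\varepsilon u)=\Lambda\big((\iota\omega)u\big).
\end{equation}
The first claim follows by applying (2) to the identity \(D(\omega u)=-(\iota\omega)u+\omega\,Du\).
For the second, replace \(u\) by \(\omega u\) in \eqref{eq-epsilon}, and note that \(2(\iota\omega)\omega=\iota(\omega^2)=0\) by (c).

(4) We may assume that \(u=\eta\prod_{a\in I}\xi_a\), where \(\eta\) is a differential form and \(|I|\geq c+t-1\).
If \(I\) does not contain \(\{1,\dots,c\}\), then \(\xi_1\cdots\xi_c\) does not occur in \(\sigma(\omega u)\).
Otherwise,
\[
\Lambda(\omega u)=\pm\lambda\Big(\omega\,\eta\prod_{a\in I,\,a>c}\theta_a\cdot\xi_1\cdots\xi_c\Big).
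\]
The product contains at least \(t-1\) of the forms \(\theta_a\), so the right-hand side vanishes by (c).
\end{proof}

The next lemma is the heart of the argument.
It rewrites a power of \(\zeta\), modulo the images of \(D\) and of multiplication by \(\varepsilon\), as an element of high degree in the \(\xi_a\).

\begin{lemma}\label{lem-ladder}
There are elements \(\gamma_l\in\cA^{t,t+2l}\) for \(l\geq 0\), and \(\Psi_j\in\cA\) for \(j\geq t-1\), such that
\begin{equation}\label{eq-ladder}
D\Psi_j=\zeta^j-j\,\varepsilon\Psi_{j-1}-\gamma_{j-t}\qquad\text{for all } j\geq t .
\end{equation}
\end{lemma}

\begin{proof}
Put \(\beta_0\coloneqq 0\) and \(\gamma_0\coloneqq\zeta^t\).
We shall construct \(\beta_l\in\cA^{t+1,t+2l}\) for \(l\geq 1\) such that, with
\[
\gamma_l\coloneqq\iota\beta_l\quad(l\geq 1),\qquad
\rho_l\coloneqq\zeta\gamma_l-(t+l)\,\varepsilon\beta_l\in\cA^{t+1,t+2l+1}\quad(l\geq 0),
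\]
we have
\begin{equation}\label{eq-beta}
\delta\beta_{l+1}=\rho_l\qquad\text{for all } l\geq 0 .
\end{equation}
Suppose that \(\beta_0,\dots,\beta_l\) have been constructed and that \(\delta\rho_l=0\).
This holds for \(l=0\), because \(\rho_0=\zeta^{t+1}\).
Since \(t+2l+1>t\), Notation \ref{notation} (2) provides an element \(\beta_{l+1}\in\cA^{t+1,t+2l+2}\) with \(\delta\beta_{l+1}=\rho_l\).
To continue the induction, we must check that \(\delta\rho_{l+1}=0\).
We have
\[
\iota\rho_l=(t+l+1)\,\varepsilon\gamma_l .
\]
For \(l=0\), this is the equality \(\iota(\zeta^{t+1})=(t+1)\varepsilon\zeta^t\).
For \(l\geq 1\), it follows from \(\iota\gamma_l=0\) and \(\iota(\varepsilon\beta_l)=-\varepsilon\gamma_l\).
Consequently
\[
\delta\gamma_{l+1}=-\iota\delta\beta_{l+1}=-(t+l+1)\,\varepsilon\gamma_l .
\]
Using \(\delta\zeta=\delta\varepsilon=0\) and \(\varepsilon^2=0\), we obtain
\[
\delta\rho_{l+1}=\zeta\,\delta\gamma_{l+1}+(t+l+1)\,\varepsilon\rho_l
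=(t+l+1)(-\zeta\varepsilon\gamma_l+\varepsilon\zeta\gamma_l)=0 .
\]
This completes the construction of the \(\beta_l\) and the \(\gamma_l\).

Now put \(\Psi_{t-1}\coloneqq 0\), and \(\Psi_j\coloneqq\zeta\Psi_{j-1}+\beta_{j-t}\) for \(j\geq t\).
For \(j=t\), both sides of \eqref{eq-ladder} are zero.
Suppose that \eqref{eq-ladder} holds for some \(j\geq t\).
By this assumption and \eqref{eq-beta},
\begin{align*}
D(\zeta\Psi_j)&=-\varepsilon\Psi_j+\zeta^{j+1}-j\,\varepsilon\zeta\Psi_{j-1}-\zeta\gamma_{j-t},\\
D\beta_{j+1-t}&=\zeta\gamma_{j-t}-j\,\varepsilon\beta_{j-t}-\gamma_{j+1-t}.
\end{align*}
The sum of these two equalities is
\[
D\Psi_{j+1}=\zeta^{j+1}-(j+1)\,\varepsilon\Psi_j-\gamma_{j+1-t},
\]
which is \eqref{eq-ladder} for \(j+1\).
\end{proof}

We can now prove the algebraic statement.

\begin{proof}[Proof of Theorem \ref{thm-isotropic}]
Assume that \(c\geq 2t+1\), and take \(\gamma_l\) and \(\Psi_j\) as in Lemma \ref{lem-ladder}.
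Since \(2c-t>c+t\), we have \(\gamma_{c-t}\in\cA^{t,2c-t}=0\).
So \eqref{eq-ladder} for \(j=c\) reads
\[
\zeta^c=D\Psi_c+c\,\varepsilon\Psi_{c-1}.
\]
By Lemma \ref{lem-functional} (2) and (3), it follows that
\[
\Lambda(\zeta^c)=c\,\Lambda(\omega\,D\Psi_{c-1}).
\]
If \(\omega=0\), this already contradicts Lemma \ref{lem-functional} (1).
In general, we apply \eqref{eq-ladder} for \(j=c-1\) and get
\[
\Lambda(\omega\,D\Psi_{c-1})=\Lambda(\omega\zeta^{c-1})-(c-1)\Lambda(\omega\varepsilon\Psi_{c-2})-\Lambda(\omega\gamma_{c-1-t}).
\]
The first term is zero because \(\omega\zeta^{c-1}\in\cA^{c+1,c-1}=0\).
The second is zero by Lemma \ref{lem-functional} (3).
The third is zero by Lemma \ref{lem-functional} (4), because \(\gamma_{c-1-t}\in\cA^{t,2c-2-t}\) and \(2c-2-t\geq c+t-1\).
Thus \(\Lambda(\zeta^c)=0\), contradicting Lemma \ref{lem-functional} (1).
\end{proof}

Next, we apply Theorem \ref{thm-isotropic} to the conormal lift of a morphism.

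\begin{proof}[Proof of Theorem \ref{thm-main}]
The existence statement is Example \ref{exa-conics} below.
For the lower bound, let \(P(y_1,\dots,y_{m+2})\) be the equation of \(Y\), of degree \(e\geq 2\).
A non-constant morphism \(f\colon\PP^n\to Y\) is given by forms \(F_1,\dots,F_{m+2}\) of the same degree \(k\geq 1\) in \(c\coloneqq n+1\) variables, whose only common zero is the origin, and which satisfy \(P(F)=0\).
As \(f\) is finite, we have \(t\coloneqq m-n+1\geq 1\), and \(c+t=m+2\).

A general linear subspace of codimension \(n+1\) in \(\PP^{m+1}\) does not meet \(f(\PP^n)\).
After a linear change of the coordinates \(y_a\), we may therefore assume that the origin is the only common zero of \(F_1,\dots,F_c\).
Put
\[
\Phi_a\coloneqq\frac{\partial P}{\partial y_a}(F_1,\dots,F_{m+2}).
\]
These forms all have degree \((e-1)k>0\).
Since \(Y\) is smooth, their only common zero is the origin.
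Moreover, \(\sum_a\Phi_a\,dF_a=d(P(F))=0\).
So (a) and (b) of Theorem \ref{thm-isotropic} hold, and (c) holds by Remark \ref{rmk-isotropic} (1).
We conclude that \(n+1\leq 2(m-n+1)\), that is, \(2m\geq 3n-1\).
This is equivalent to \(m\geq\lfloor 3n/2\rfloor\).
\end{proof}

Lastly, we treat morphisms from hypersurfaces.
As in \cite[\S 2]{She03}, we extend the morphism to a rational map of the ambient space and consider the part of the preimage of \(Y\) which is residual to \(X\).
The new point is to use the equations of \(X\) and of this residual hypersurface as two additional coordinates in Theorem \ref{thm-isotropic}.

\begin{proof}[Proof of Theorem \ref{thm-standard}]
Let \(f\colon X\to Y\) be non-constant.
Let \(G\) and \(P\) be the equations of \(X\) and \(Y\), and put \(e\coloneqq\deg P\).
By the Grothendieck--Lefschetz theorem \cite[Chapter IV, Corollary 3.2]{Har70}, the Picard group of a complete intersection of dimension at least \(3\) is generated by \(\OO(1)\).
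So \(f^*\OO_Y(1)\cong\OO_X(k)\) for some \(k\geq 1\); in particular, \(f\) is finite and \(m\geq n\).
Every section of \(\OO_X(k)\) extends to \(\PP^{n+1}\).
Hence \(f\) is given by forms \(F_1,\dots,F_{m+2}\) of degree \(k\) in \(c\coloneqq n+2\) variables which have no common zero on \(X\), and
\begin{equation}\label{eq-residual}
P(F_1,\dots,F_{m+2})=GH
\end{equation}
for some homogeneous polynomial \(H\).

If \(H\) is a non-zero constant, then every common zero of the \(F_a\) in \(\PP^{n+1}\) lies on \(X\), so there is none.
The \(F_a\) then define a morphism \(g\) with \(g^{-1}(Y)=X\), and \(f\) is standard.
It remains to exclude two cases.

\par\vskip 0.5pc\noindent
\textbf{The case \(H=0\).}
The common zero locus of the \(F_a\) in \(\PP^{n+1}\) does not meet the hypersurface \(X\), so it is finite.
Restricting the \(F_a\) to a hyperplane which avoids it, we obtain a non-constant morphism \(\PP^n\to Y\).
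Then \(2m\geq 3n-1\) by Theorem \ref{thm-main}, contrary to our assumption.

\par\vskip 0.5pc\noindent
\textbf{The case \(H\neq 0\) and \(\deg H>0\).}
Since \(\dim f(X)=n\), we may assume after a linear change of coordinates on \(\PP^{m+1}\) that \(F_1,\dots,F_{n+1}\) have no common zero on \(X\).
Write \(P_a\coloneqq(\partial P/\partial y_a)(F_1,\dots,F_{m+2})\), a form of degree \((e-1)k>0\).
Put \(t\coloneqq m-n+2\), so that \(c+t=m+4\).
We apply Theorem \ref{thm-isotropic} with the first row of the table
\[
\begin{array}{cccc|cccc}
F_1&\cdots&F_{n+1}&G&F_{n+2}&\cdots&F_{m+2}&H\\
P_1&\cdots&P_{n+1}&-H&P_{n+2}&\cdots&P_{m+2}&-G
\end{array}
\]
in the role of the \(F_a\), and the second row in the role of the \(\Phi_a\).
There are \(c\) columns to the left of the bar and \(t\) columns to its right.

Differentiating \eqref{eq-residual} gives
\begin{equation}\label{eq-liouville}
\sum_{a=1}^{m+2}P_a\,dF_a-H\,dG-G\,dH=0,
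\end{equation}
which is (a).
The first half of (b) holds by our choice of coordinates.
At a common zero of the second row, all the \(F_a\) vanish because \(Y\) is smooth, and \(G\) vanishes as well.
Such a point is the origin, so (b) holds.

Let us verify (c).
By \eqref{eq-liouville}, we have \(\sum_a dP_a\wedge dF_a=0\).
Since the \(P_a\) have a common degree, it follows that
\[
\omega=\Big(\frac{1}{\deg H}-\frac{1}{\deg G}\Big)\,dG\wedge dH .
\]
Thus \(\omega\wedge\omega=0\) and \(\omega\wedge dG=0\).
There is only one way to choose \(t-1\) columns to the right of the bar without using the last one.
So it suffices to show that the coefficients of
\[
\eta\coloneqq dH\wedge dG\wedge dP_{n+2}\wedge\dots\wedge dP_{m+2}
\]
lie in \((F_1,\dots,F_{n+1})\).
Euler's formula for \(P\) gives \(\sum_aF_aP_a=e\,GH\).
Differentiating this and using \eqref{eq-liouville}, we get
\[
\sum_{a=1}^{m+2}F_a\,dP_a=(e-1)(G\,dH+H\,dG).
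\]
Taking the wedge product with \(dG\wedge dP_{n+2}\wedge\dots\wedge dP_{m+2}\) yields
\[
(e-1)\,G\,\eta=\sum_{a=1}^{n+1}F_a\,dP_a\wedge dG\wedge dP_{n+2}\wedge\dots\wedge dP_{m+2}.
\]
By (J), the sequence \(F_1,\dots,F_{n+1},G\) is regular, so \(G\) is not a zero divisor modulo \((F_1,\dots,F_{n+1})\).
As \(e\geq 2\), the coefficients of \(\eta\) lie in this ideal, and (c) holds.

Theorem \ref{thm-isotropic} now gives \(n+2\leq 2(m-n+2)\), that is, \(2m\geq 3n-2\).
This contradicts the assumption \(2m\leq 3n-3\).
\end{proof}

\section{Examples and Proof of Proposition \ref{prop-quadrics}}\label{s:examples}
The elementary examples of this section show that our bounds are sharp.
Proposition \ref{prop-quadrics} follows by combining one of them with Theorem \ref{thm-standard}.

\begin{example}[Joins of conics]\label{exa-conics}
Suppose first that \(n=2s-1\), and let \(u_1,v_1,\dots,u_s,v_s\) be the coordinates of \(\PP^n\).
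The \(3s\) quadratic forms
\[
(A_i,B_i,C_i)\coloneqq(u_i^2,\,v_i^2,\,u_iv_i),\qquad 1\leq i\leq s,
\]
have no common zero and satisfy the non-degenerate quadratic relation \(\sum_i(A_iB_i-C_i^2)=0\).
They define a finite morphism \(\PP^{2s-1}\to Q^{3s-2}\).
If \(n=2s\) and \(w\) is the additional coordinate, we add the two forms \((A_0,B_0)\coloneqq(w^2,0)\), and we add the term \(A_0B_0\) to the relation.
This gives a finite morphism \(\PP^{2s}\to Q^{3s}\).
In both cases, the target has dimension \(\lfloor 3n/2\rfloor\).
Composing with linear embeddings of quadrics, we obtain a morphism \(g\colon\PP^n\to Q^m\) with \(g^*\OO(1)\cong\OO(2)\) whenever \(2m\geq 3n-1\).
For \((n,m)=(3,4)\), the existence of a non-constant morphism is due to Tango \cite[\S 3]{Tan76}.
\end{example}

\begin{example}[Non-standard morphisms between quadrics]\label{exa-nonstandard}
Let \(n\geq 2\) and \(2m\geq 3n-2\).
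Then \(2(m+2)\geq 3(n+1)-1\), so Example \ref{exa-conics} provides a morphism \(g\colon\PP^{n+1}\to Q^{m+2}\) defined by quadratic forms.
For \(y\in Q^{m+2}\), let \(K_y\) be the section of \(Q^{m+2}\) by its tangent hyperplane at \(y\).
It is a cone over \(Q^m\) with vertex \(y\), and \(K_y\setminus\{y\}\) is smooth.
Take \(y\) general.
Since \(n+1<m+2\), the point \(y\) is not in the image of \(g\).
By Kleiman's theorem \cite[Theorem 2]{Kle74}, the preimage of a general translate of a smooth subvariety of a homogeneous space, under a morphism from a smooth variety, is empty or smooth of the expected dimension.
Hence \(g^{-1}(K_y)\), which is defined by one quadratic form, is a smooth quadric \(Q^n\).
Composing \(g\) with the linear projection \(K_y\setminus\{y\}\to Q^m\), we obtain a morphism \(f\colon Q^n\to Q^m\) with \(f^*\OO(1)\cong\OO(2)\).
It is not standard, since its source has degree \(2\) and not \(4\).
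\end{example}

\begin{example}[Characteristic two]\label{exa-char-two}
The following construction is well known (cf.~\cite{Tan76}).
Over a field of characteristic \(2\), the forms \(A_i=u_i^2\), \(B_i=v_i^2\) \((1\leq i\leq s)\) and \(C=\sum_iu_iv_i\) satisfy \(\sum_iA_iB_i=C^2\).
They define a finite morphism \(\PP^{2s-1}\to Q^{2s-1}\).
So Theorem \ref{thm-main} does not hold over arbitrary fields.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop-quadrics}]
Suppose that \(2m\leq 3n-3\), and let \(f\colon Q^n\to Q^m\) be non-constant.
By Theorem \ref{thm-standard}, it is the restriction of a morphism \(g\colon\PP^{n+1}\to\PP^{m+1}\) with \(g^{-1}(Q^m)=Q^n\).
Comparing degrees, we see that \(g^*\OO(1)\cong\OO(1)\), so \(g\) is a linear embedding.
If \(2m\geq 3n-2\), then Example \ref{exa-nonstandard} gives a non-constant morphism which is not linear.
\end{proof}

\section{Applications to equations of hypersurfaces}\label{s:applications}
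We deduce the two remaining statements of the introduction from Theorem \ref{thm-standard}.

\subsection{Preimages of smooth hypersurfaces, Proof of Theorem \ref{thm-bertini}}

\begin{proof}[Proof of Theorem \ref{thm-bertini}]
Write \(g^*\OO(1)\cong\OO(k)\).
As \(g\) is finite, we have \(M\geq N\), and so \(N\geq 4\).
By Theorem \ref{thm-main}, the image of \(g\) is not contained in \(Y\).
Thus \(g^{-1}(Y)\) is an effective divisor of degree \(k\deg Y\).
Let \(X\) be one of its irreducible components, with the reduced structure.
The morphism \(g|_X\colon X\to Y\) is finite and pulls \(\OO_Y(1)\) back to \(\OO_X(k)\).
Since \(2(M-1)\leq 3(N-1)-3\), it is standard by Theorem \ref{thm-standard}.
Hence \(\deg X=k\deg Y\), and therefore \(g^{-1}(Y)=X\) as divisors.
\end{proof}

\begin{remark}
For endomorphisms, neither \(N\geq 4\) nor \(\deg Y\geq 2\) can be dropped.
Let \(g\) be the endomorphism which squares each coordinate.
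The preimage of a coordinate hyperplane is non-reduced.
For \(N=3\), the preimage of the smooth quadric \(\{y_0y_1=y_2y_3\}\) is the union of the two quadrics \(\{x_0x_1=\pm x_2x_3\}\).
\end{remark}

\subsection{Sums of squares, Proof of Proposition \ref{prop-squares}}

\begin{proof}[Proof of Proposition \ref{prop-squares}]
Choose coordinates in which \(Q^m\) is defined by \(y_1^2+\dots+y_{m+2}^2\).
By Theorem \ref{thm-standard}, a non-constant morphism \(X\to Q^m\) is the restriction of a morphism \(g=[F_1:\dots:F_{m+2}]\) on \(\PP^{n+1}\) with \(g^{-1}(Q^m)=X\).
The forms \(F_a\) then have no common zero, and \(\sum_aF_a^2\) is an equation of \(X\).
Conversely, any such forms define a finite morphism \(\PP^{n+1}\to\PP^{m+1}\) which sends \(X\) into \(Q^m\).
\end{proof}

\end{document}
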